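\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\def\e{\varepsilon}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\E{\mathbb{E}}
\def\LS{\mathrm{LS}}

\begin{document}
\title{Two-regular subgraphs of linear hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$ be fixed. We show that the largest linear $k$-uniform hypergraph on $n$ vertices without a $2$-regular subgraph has $n^{2-2/(k-1)+o(1)}$ edges. This was known only for $k=3$, by a theorem of Janzer, Sudakov and Tomon. We also determine the exponent for $r$-regular subgraphs whenever $k\equiv 1$ or $2 \pmod r$, and improve the upper bound by a power of $n$ in all remaining cases.
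\end{abstract}

\maketitle

\section{Introduction}

A classical extremal question asks how many edges force an \emph{$r$-regular subgraph}, that is, a non-empty set of edges covering every vertex exactly $0$ or $r$ times. For graphs and $r\ge 3$ this is the Erd\H{o}s--Sauer problem. Its answer is $\Theta(n\log\log n)$, by a construction of Pyber, R\"odl and Szemer\'edi~\cite{PRS} and a theorem of Janzer and Sudakov~\cite{JS}. For $k$-uniform hypergraphs with $r=2$ and $n$ large, the exact answer was found by Mubayi and Verstra\"ete~\cite{MV} for even $k$ and by Han and Kim~\cite{HK} for odd $k$. Huang, Ma and Yang~\cite{HMY} recently proved the related Erd\H{o}s--F\"uredi conjecture for $k\ge4$.

The extremal hypergraphs in \cite{HK,MV} contain a full star. The picture changes for \emph{linear} hypergraphs, in which any two edges share at most one vertex. Let $f_r^{(k)}(n)$ be the maximum number of edges in a linear $k$-uniform hypergraph on $n$ vertices with no $r$-regular subgraph. Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete~\cite{D+} studied this function and observed that $f_2^{(k)}(n)\le n^{2-1/(k-1)}(\log n)^{O(1)}$. Kim~\cite{K} proved that $f_r^{(k)}(n)=o(n^2)$, which answered one of their questions. The basic problem is the following.

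\begin{problem}\label{prob}
For fixed $k\ge3$ and $r\ge 2$, determine the exponent of $n$ in $f_r^{(k)}(n)$.
\end{problem}

The best bounds so far are due to Janzer, Sudakov and Tomon.

\begin{theorem}\cite{JST}\label{thm:JST}
We have $f_2^{(3)}(n)=n^{1+o(1)}$. Moreover, for all $k\ge 3$ and $r\ge2$ there are $c,C>0$ such that for all large $n$,
$$c\,n^{2-\frac{r}{(r-1)(k-1)}}\le f_r^{(k)}(n)\le n^{2-\frac1{k-1}}(\log n)^{C}.$$
\end{theorem}

To our knowledge, $(k,r)=(3,2)$ is the only case of Problem~\ref{prob} that has been solved. For example, $f_2^{(4)}(n)$ was only known to lie between $\Omega(n^{4/3})$ and $n^{5/3+o(1)}$. We solve the problem for $r=2$ and every $k$, and for infinitely many $k$ for each $r\ge3$.

\begin{theorem}\label{thm:sharp}
For every $k\ge 3$,
$$f_2^{(k)}(n)=n^{2-\frac{2}{k-1}+o(1)}.$$
More generally, if $r\ge2$, $k\ge3$ and $k\equiv 1$ or $2\pmod r$, then $f_r^{(k)}(n)=n^{2-\frac{r}{(r-1)(k-1)}+o(1)}$.
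\end{theorem}

Theorem~\ref{thm:sharp} follows from the lower bound in Theorem~\ref{thm:JST} and the case $k'=k-1$ of our main result.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $r\ge2$. Let $k'$ be the largest integer with $k'\le k-1$ and $k'\equiv0$ or $1\pmod r$, and let $\lambda:=k-1-k'/r$. Then there is $C=C(k,r)$ such that for all large $n$,
$$f_r^{(k)}(n)\le n^{2-1/\lambda}\,e^{C\sqrt{\log n}}.$$
\end{theorem}

Our basic construction resembles a device in the proof of Han and Kim \cite[Claim~3.1]{HK}. They take two intersecting edges, split their symmetric difference into parts $S$ and $S'$, and pad both parts with an arbitrary set $A$. The two edges then link $A\cup S$ to $A\cup S'$, and the freedom in $A$ makes such links plentiful. In their setting, two edges of a star complete a single link to a $2$-regular subgraph. A linear hypergraph has no such star, so we take $A$ very large and look for a long cycle of links. Graphs formed by links of this kind are known as Kikuchi graphs~\cite{WAM}, and they have been used to find subgraphs with even degrees~\cite{GKM}.

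The difficulty is to make the degrees exactly two, since a typical cycle may return to many vertices. To overcome it, we prove that a logarithmic Sobolev inequality for the graph of links survives the random deletion of vertices of the hypergraph. That proof draws on Eldan's stochastic localization~\cite{E} and on the trace exponential method of Ahlswede and Winter~\cite{AW}. We then grow self-avoiding walks by adapting the approach of Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ} to rainbow cycles.

\section{Preliminaries}

We identify a hypergraph with its set of edges. Logarithms are natural, and implicit constants depend only on $k$ and $r$.

Let $\pi$ be a positive probability measure on a finite set $\Omega$. We write $\pi(f)$ for the mean of $f$, and we take inner products and norms in the real space $L^2(\pi)$. A function is identified with the operator of multiplication by it. For $\phi\ge0$ let $\Ent(\phi):=\pi(\phi\log\phi)-\pi(\phi)\log\pi(\phi)$. For a probability measure $\mu$ let $D(\mu):=\Ent(\mu/\pi)$ and $S(\mu):=-\sum_y\mu(y)\log\mu(y)$.

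Let $L$ be the generator of a continuous time Markov chain that is reversible with respect to $\pi$. Put $P_t:=e^{tL}$ and $\cE(f):=-\langle f,Lf\rangle$. We say that $\LS(T)$ holds if $\Ent(f^2)\le T\cE(f)$ for all $f$. This implies that the chain is irreducible. We need a theorem of Diaconis and Saloff-Coste and an inequality of Rothaus.

\begin{theorem}\cite{DS}\label{thm:DS}
Suppose that $\LS(T)$ holds and $\min\pi\ge e^{-R}$, where $R\ge1$. If $c>0$ and $t\ge \frac T4\log R+\frac{cT}2$, then $\|P_t(y,\cdot)/\pi-1\|\le e^{1-c}$ for all $y\in\Omega$.
\end{theorem}

\begin{lemma}\cite{R}\label{lem:R}
Every $f$ satisfies $\Ent(f^2)\le \Ent\big((f-\pi(f))^2\big)+2\Var(f)$.
\end{lemma}

A \emph{density matrix} is a positive semidefinite symmetric matrix $\rho$ of trace one, and its entropy is $S(\rho):=-\tr\rho\log\rho$. We use the following standard facts; see \cite{C,L}.

\begin{theorem}\label{thm:matrix}\leavevmode
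\begin{itemize}
\item[(i)] The Hessian of $S$ is negative definite at each non-singular density matrix. At a singular one, the derivative of $S$ towards any non-singular one is $+\infty$.
\item[(ii)] For symmetric $G$ we have $\log\tr e^G=\max_\rho\,(S(\rho)+\tr\rho G)$, and the only maximizer is $e^G/\tr e^G$.
\item[(iii)] The function $\tr X(\log X-\log Y)$ of positive definite matrices $X,Y$ is jointly convex. It does not increase if $X$ and $Y$ are replaced by their diagonal parts in any orthonormal basis.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Let $n$ be sufficiently large, and put
$$q:=r(k+1),\qquad M:=\sqrt{\log n},\qquad K:=e^{2000qM},\qquad \eta:=n^{-10}.$$
Let $H$ be a linear $k$-uniform hypergraph on $n$ vertices with $|H|\ge K^{12}n^{2-1/\lambda}$. We shall find an $r$-regular subgraph of $H$.

The vertices and the edges of $H$ are called \emph{labels}. The set $\Lambda$ of labels has size at most $n^2$. A \emph{gadget} is either a single edge, or a set of $r$ edges through a common vertex, called its \emph{center}. The vertices of degree one in a gadget are its \emph{leaves}.

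A \emph{state} is a function $y:V(H)\to\mathbb Z_r$. A \emph{move} $g$ consists of a gadget and the $r$ states obtained from one state by adding a constant on the leaves. If the gadget has a center, these states must vanish there. We write $y\in g$ if $y$ is one of these states, and $\Lambda(g)$ for the set of vertices and edges of the gadget. Thus $|\Lambda(g)|\le q$.

A \emph{system} consists of a set $\Omega$ of states, a non-empty set $\cG$ of moves whose states lie in $\Omega$, a positive probability measure $\pi$ on $\Omega$, and positive weights $c(g)$ for $g\in\cG$. For $y\in\Omega$, let $[y]$ be the set of vertices $u$ with $y(u)\ne0$ that lie in the gadget of some move of $\cG$. For $y\in g$ let
$$I(g,y):=\Lambda(g)\setminus[y].$$
This set is non-empty, as it contains the edges of the gadget. The \emph{rate} of $g$ at $y$ is $c(g)/\pi(y)$. The \emph{load} of a label $v$ at $y$ is the total rate of the moves $g\ni y$ with $v\in I(g,y)$. Each system carries a reversible chain, given by
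\begin{equation}\label{eq:L}
Lf(y)=\sum_{g\ni y}\frac{c(g)}{\pi(y)}\sum_{y'\in g}\big(f(y')-f(y)\big),\qquad
\cE(f)=\sum_{g}c(g)\sum_{\{y,y'\}\subseteq g}\big(f(y)-f(y')\big)^2.
\end{equation}
A \emph{$(\Delta,T)$-system} is a system in which all loads are at most $\Delta$ and $\LS(T)$ holds.

The proof runs as follows. In Subsection~3.1 we find a $(\Delta,T)$-system with $\Delta T$ very small. In Subsection~3.2 we show that this property survives when a random set of labels is almost switched off. In Subsection~3.3 we use this to switch off all of $[x]$ for one state $x$. In Subsection~3.4 we show that most states can be reached from $x$ by a self-avoiding walk inside a random half of the labels. Two such walks, in complementary halves, form the required subgraph.

\subsection{Preparation}
We begin with a system whose total weight is large compared with its entropy and its loads.

\begin{claim}\label{cl:build}
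There are $\Delta>0$ and a system with loads at most $\Delta$ such that
$$\Delta S(\pi)=O(K^{-4}\log^2n)\sum_g c(g).$$
\end{claim}
\begin{proof}
Put $K_0:=K^4$. In each edge of $H$ mark a vertex of largest degree. By linearity all degrees are less than $n/2$. So there is a power of two $\delta\le n$ such that $\Omega(|H|/\log n)$ edges have a marked vertex of degree in $(\delta/2,\delta]$. By taking a random partition, we find $m=\Omega(|H|/\log n)$ of these edges that form a $k$-partite hypergraph $H'$ with parts $V_1,\dots,V_k$ and no isolated vertices, in which the marked vertex of each edge lies in $V_1$.

All degrees in $H'$ are at most $\delta$, so $m/n\le\delta$. Also $\delta|V_1|=O(m\log n)$ and $m\ge K_0^2n^{2-1/\lambda}$. Let $\theta:=K_0\delta n/m\ge K_0$ and $d:=\lfloor m/2n\rfloor$. Since $\lambda\ge1$ and $\delta\le n$,
\begin{equation}\label{eq:delta}
\delta\ge K_0\theta^\lambda .
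\end{equation}

If $r\mid k-1$, let $h:=1$ and $\ell:=\lambda$, and use the edges of $H'$ as gadgets. In this case $V_1,\dots,V_k$ are the \emph{leaf parts}. Otherwise let $h:=r$ and
$$\ell:=k-2-\lfloor (k-2)/r\rfloor=\lambda-1+1/r\ge1.$$
Split the edges at each vertex of $V_k$ into groups of size $d$, discarding fewer than $d$ of them, and use the $r$-subsets of groups as gadgets. In this case the leaf parts are $V_1,\dots,V_{k-1}$. In both cases there are $\Omega(md^{h-1})$ gadgets. Put
$$\omega:=\theta^{-\ell}/K_0,\qquad a:=d\omega,\qquad \Delta_0:=\delta\omega a^{h-1}.$$

Let $p_u:=1/K_0$ for $u\in V_1$. Let $p_u:=\max\{d_{H'}(u),m/n\}/(K_0\delta)$ on the other leaf parts, and $p_u:=0$ elsewhere. On the leaf parts we have $1/\theta\le p_u\le1/K_0$ and $d_{H'}(u)\le K_0\delta p_u$. Let $\pi$ be the product measure under which $y(u)=0$ with probability $1-p_u$, and $y(u)$ is uniform on $\mathbb Z_r\setminus\{0\}$ otherwise. Let $\Omega$ be its support. As $\theta\le n$,
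\begin{equation}\label{eq:entropy}
S(\pi)=O(\log n)\sum_up_u=O\Big(\frac{m\log^2n}{K_0\delta}\Big).
\end{equation}

Given a gadget $F$, a \emph{background} is an assignment of values, of positive probability, to all vertices other than the leaves of $F$. For each $F$ and each background we take one move. Its $i$-th state, for $i\in\mathbb Z_r$, extends the background by giving the value $i+j$ to the leaves in $V_j$. Its weight is $\omega^h$ times the probability of the background. Hence
\begin{equation}\label{eq:total}
\sum_gc(g)=\Omega(md^{h-1}\omega^h)=\Omega(m\Delta_0/\delta).
\end{equation}
In each state $y$ of such a move, each $e\in F$ has at most $\ell$ non-zero vertices outside $V_1$. Therefore
\begin{equation}\label{eq:one}
\omega\prod_{u\in e,\ y(u)\neq0}p_u^{-1}\le1 .
\end{equation}

Fix $F$ and $i$, choose the background at random, and let $y$ be the $i$-th state of the resulting move $g$. Neither $I(g,y)$ nor the set $Y$ of non-zero leaves of $F$ depends on the background. We show that each $v\in I(g,y)$ has expected load $O(\Delta_0)$ at $y$.

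Let $\omega_e:=\min\{1,\omega\prod_{u\in e\cap Y}p_u^{-1}\}$. A move with gadget $F'$ contains $y$ only if $y$ takes one of $r$ prescribed patterns on the leaves of $F'$. Its rate is then $\omega^h$ divided by the probability of that pattern. On taking expectations, the factors from vertices that are not leaves of $F$ cancel. So by \eqref{eq:one} the expected load is $O(\Sigma)$, where
$$\Sigma:=\sum_{F'\ni v}\ \prod_{e\in F'}\omega_e .$$
By linearity, a vertex outside $Y$ lies in at most $q$ edges that meet $Y$. If $h=1$, this gives $\Sigma\le\delta\omega+q=O(\Delta_0)$, by \eqref{eq:delta}.

Now let $h=r$. We may assume that $v$ is a vertex, since replacing an edge by the center of $F$ can only increase $\Sigma$. By \eqref{eq:delta} we have $a\ge\delta\theta^{-\ell-1}/4\ge\theta^{-1/r}$ and $\delta\omega\ge\theta^{1-1/r}$. Also $a\le\delta\omega$. It follows that
\begin{equation}\label{eq:D0}
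1+a^r\le2\Delta_0\qquad\text{and}\qquad K_0\omega\le\theta^{-1}\le a^{r-1}.
\end{equation}
For an edge $e$ lying in a group, let $\zeta(e)\le q$ be the sum of $\omega_{e'}$ over the edges $e'$ of that group which meet $Y$. Summing over such edges $e$, we get
$$\Sigma\le\sum_{e\ni v}\omega_e\big(a+\zeta(e)\big)^{r-1}=O\Big((a+1)^{r-1}+\Delta_0+\omega\sum_{e\ni v}\zeta(e)\Big).$$
If $v\in V_k$, then $\omega\sum_{e\ni v}\zeta(e)\le qa$. Otherwise the edges at $v$ lie in distinct groups. At most $q^2$ edges meet $Y$ more than once, so
$$\omega\sum_{e\ni v}\zeta(e)\le\omega\Big(q^2+\sum_{u\in Y}\frac{d_{H'}(u)\,\omega}{p_u}\Big)=O(K_0\delta\omega^2).$$
In both cases \eqref{eq:D0} gives $\Sigma=O(\Delta_0)$.

Let $\Delta$ be a large constant multiple of $\Delta_0$. Delete every move $g$ for which there are $y\in g$ and $v\in I(g,y)$ such that the load of $v$ at $y$ exceeds $\Delta$. By Markov's inequality at least half of the total weight remains, and all loads are now at most $\Delta$. The claim follows from \eqref{eq:entropy} and \eqref{eq:total}.
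\end{proof}

Next we pass to an expanding part of this system. The argument is a weighted form of the usual extraction of an expander~\cite{KS,ABSZZ}.

\begin{claim}\label{cl:extract}
There is a $(\Delta,T)$-system with $\Delta T\le K^{-3}$ and $\min\pi\ge e^{-n^2}$.
\end{claim}
\begin{proof}
Write $\pi_0,c_0$ for the measure and the weights given by Claim~\ref{cl:build}. Let $T:=2rS(\pi_0)/\sum_gc_0(g)$, so that $\Delta T\le K^{-3}$. For a probability measure $\pi$ on the states, let
$$c_\pi(g):=c_0(g)\Big(\sum_{y\in g}\frac{\pi_0(y)}{\pi(y)}\Big)^{-1},\qquad \Theta(\pi):=\sum_gc_\pi(g)-\frac{S(\pi)}T,$$
where $c_\pi(g)=0$ if $\pi$ vanishes at a state of $g$. Let $\pi$ maximize $\Theta$. Keep the states in its support and the moves with $c(g):=c_\pi(g)>0$. Some move is kept, because $\Theta(\pi)\ge\Theta(\pi_0)>0$. No rate has increased, so the loads are at most $\Delta$.

For $y\in g$, let $\alpha_{g,y}$ be proportional to $\pi_0(y)/\pi(y)$, with $\sum_{y\in g}\alpha_{g,y}=1$. By Lagrange multipliers, the left side of
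\begin{equation}\label{eq:lagrange}
\sum_{g\ni y}\frac{c(g)\alpha_{g,y}}{\pi(y)}+\frac{\log\pi(y)}T=\Theta(\pi)
\end{equation}
is constant on the support, and averaging over $\pi$ gives the stated value. The sum in \eqref{eq:lagrange} is at most $n^2\Delta$, so $\log(1/\pi(y))\le n^2\Delta T\le n^2$.

Let $f>0$ satisfy $\pi(f^2)=1$. By \eqref{eq:lagrange}, the inequality $\Theta(f^2\pi)\le\Theta(\pi)$ can be written as
$$\frac{\Ent(f^2)}T\le\sum_gc(g)(A_g-B_g),$$
where $A_g$ and $B_g$ are the arithmetic and harmonic means of $f^2$ on $g$ with weights $\alpha_{g,y}$. Let $f_-$ and $f_+$ be the extreme values of $f$ on $g$. Averaging $f^2+f_-^2f_+^2/f^2\le f_-^2+f_+^2$ gives the known bound
$$A_g-B_g\le f_-^2+f_+^2-f_-^2f_+^2/B_g-B_g\le(f_+-f_-)^2.$$
So $\Ent(f^2)\le T\cE(f)$. This extends to all $f$ by scaling, continuity and $\cE(|f|)\le\cE(f)$.
\end{proof}

To \emph{reweight} a system by $\xi\in(0,\infty)^\Lambda$, let $z(\xi):=\sum_y\pi(y)\prod_{v\in[y]}\xi_v$, and replace $\pi$ and $c$ by
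$$\pi_\xi(y):=\frac{\pi(y)}{z(\xi)}\prod_{v\in[y]}\xi_v,\qquad c_\xi(g):=\frac{c(g)}{z(\xi)}\prod_{v\in[y]\cup\Lambda(g)}\xi_v .$$
In the second formula $y$ is any state of $g$; the set $[y]\cup\Lambda(g)$ does not depend on the choice. Reweighting multiplies the rate of $g$ at $y$ by $\prod_{v\in I(g,y)}\xi_v$.

From now on, the claims concern systems obtained from that of Claim~\ref{cl:extract} by at most two reweightings with values in $[\eta,4]$. All such systems have $\min\pi\ge e^{-2n^2}$. Let $N_v$ be the indicator function of $\{y:v\in[y]\}$.

\begin{claim}\label{cl:mix}
In a $(\Delta,T)$-system, the following hold for $t=100T\log n$ and every label $v$:
$$\tr P_{2t}\le1+n^{-200},\qquad |P_tN_v-\pi(N_v)|\le n^{-100},\qquad \pi(N_v)\le r\Delta t+n^{-100}.$$
\end{claim}
\begin{proof}
Theorem~\ref{thm:DS} gives $\|P_t(y,\cdot)/\pi-1\|\le n^{-100}$ for all $y$, and the first two bounds follow. By the definitions of a move and of $[y]$, some state has $N_v=0$. The chain jumps from $\{N_v=0\}$ to $\{N_v=1\}$ at rate at most $r\Delta$. So the second bound implies the third.
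\end{proof}

\subsection{Random reweighting}
The aim of this subsection is Claim~\ref{cl:robust}. We control the logarithmic Sobolev inequality through a smooth potential.

We regard density matrices as operators on $L^2(\pi)$, written in the basis of normalized indicator functions of states. If $\rho$ has orthonormal eigenfunctions $f_i$ and eigenvalues $w_i$, then its diagonal is the probability measure $\mu=\pi\sum_iw_if_i^2$. Put $\cE(\rho):=\sum_iw_i\cE(f_i)=-\tr\rho L$, and define
\begin{equation}\label{eq:Phi}
\Phi_T:=\max_\rho\Big(S(\rho)+\tfrac12D(\mu)-T\cE(\rho)\Big).
\end{equation}
The projection onto the constant functions shows that $\Phi_T\ge0$.

\begin{claim}\label{cl:equiv}
If $\LS(T)$ holds, then $\Phi_{201T\log n}\le n^{-200}$. If $\Phi_T\le1/2$, then $\LS(11T)$ holds.
\end{claim}
\begin{proof}
Suppose that $\LS(T)$ holds. The convexity of $D$ gives $D(\mu)\le T\cE(\rho)$. Theorem~\ref{thm:matrix}(ii) and Claim~\ref{cl:mix} give $S(\rho)\le(200T\log n)\cE(\rho)+n^{-200}$. This proves the first part.

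Suppose that $\Phi_T\le1/2$, and let $\pi(f)=0$ and $\|f\|=1$. Taking $\rho$ to be the projection onto $f$ gives $\Ent(f^2)\le2T\cE(f)+1$. Taking the average of the projections onto $1$ and $f$ gives $T\cE(f)\ge2\log2-1>1/3$. Lemma~\ref{lem:R} now shows that every $f$ satisfies $\Ent(f^2)\le2T\cE(f)+3\Var(f)\le11T\cE(f)$.
\end{proof}

Up to a linear term, the function maximized in \eqref{eq:Phi} is $\frac12S(\rho)-\frac12\tr\rho(\log\rho-\log\mu)$, where $\mu$ is viewed as a diagonal matrix. The second term is concave by Theorem~\ref{thm:matrix}(iii). So by Theorem~\ref{thm:matrix}(i) the maximizer is unique and non-singular, and the Hessian there is negative definite. By the implicit function theorem, the maximizer and $\Phi_T$ are smooth functions of $T$ and of the weights $\xi$.

For the rest of this subsection, $\rho,\mu,f_i,w_i$ refer to the maximizer, with $0<w_1\le w_2\le\cdots$. We have
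\begin{equation}\label{eq:envelope}
\partial_T\Phi_T=-\cE(\rho),\qquad S(\rho)+D(\mu)\le2\big(\Phi_T+T\cE(\rho)\big).
\end{equation}
Recall that $D(\nu)=\sup_Q(2\nu(Q)-\log\pi(e^{2Q}))$ for every probability measure $\nu$, where $Q$ ranges over real functions on $\Omega$. With Theorem~\ref{thm:matrix}(ii) this gives
\begin{equation}\label{eq:dual}
\Phi_T=\max_Q\Big(\log\tr e^{TL+Q}-\tfrac12\log\pi(e^{2Q})\Big).
\end{equation}
The maximum is attained at $Q=\frac12\log(\mu/\pi)+\mathrm{const}$, and we choose the constant so that $\rho=e^{TL+Q}$.

For an operator $X$ write $X_{ij}:=\langle f_i,Xf_j\rangle$. Let $\cE_v$ be the part of $\cE$ contributed by the moves with $v\in\Lambda(g)$, so that $\sum_v\cE_v\le q\cE$. Define
$$\sigma_v:=\sum_{i,j}\big(N_v-\pi(N_v)\big)_{ij}^2\min\{w_i,w_j\}.$$
The next two claims bound the second derivatives of the potential.

\begin{claim}\label{cl:second}
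Suppose that all loads are at most $\Delta$. Let $\Phi(\e)$ be the value of $\Phi_T$ after reweighting with $\xi_v=1+\e$ and all other weights equal to $1$. Then
$$\Phi''(0)+2\pi(N_v)\Phi'(0)\le14r\Delta T^2\cE_v(\rho)+4\sigma_v .$$
\end{claim}
\begin{proof}
Write $N:=N_v$ and $\tilde N:=N-\pi(N)$. The reweighting replaces $TL$ by $TL+\e B$, where $B/T$ consists of the terms of $L$ in \eqref{eq:L} with $v\in I(g,y)$. In particular $NB=0$. By the Cauchy--Schwarz inequality,
$$\beta:=\sum_jw_j\|Bf_j\|^2\le2r\Delta T^2\cE_v(\rho).$$
The new chain is reversible, so $(1+\e N)(TL+\e B)$ is self-adjoint on $L^2(\pi)$. Hence $B^*=B+T(NL-LN)$. Since $N$ commutes with $Q$, we obtain
\begin{equation}\label{eq:adjoint}
B_{ji}=B_{ij}+N_{ij}(\log w_j-\log w_i).
\end{equation}

Let $Q+\e R+O(\e^2)$ be the maximizer in \eqref{eq:dual} after reweighting, shifted by a constant so that $\mu(R)=0$. As $Q$ is a critical point at $\e=0$, up to an additive constant and an error of order $\e^3$ we have
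$$\Phi(\e)=\log\tr e^{TL+Q+\e X}-\tfrac12\log\mu\big((1+\e N)e^{2\e R}\big)+\tfrac12\log\big(1+\e\pi(N)\big),$$
where $X:=B+R$. Let $w_{ij}:=\int_0^1w_i^sw_j^{1-s}\,ds$. We differentiate, using Duhamel's formula for the first term, and drop the term $-(\tr\rho X)^2$. This gives
\begin{equation}\label{eq:expand}
\begin{split}
\Phi''(0)+2\pi(N)\Phi'(0)\le{}&\sum_{i,j}X_{ij}X_{ji}w_{ij}+2\pi(N)\sum_jX_{jj}w_j\\
&-2\mu(R^2)-2\mu(NR)+\tfrac12\mu(\tilde N)^2 .
\end{split}
\end{equation}
Equation \eqref{eq:adjoint} also holds for $X$, and $w_{ij}(\log w_j-\log w_i)=w_j-w_i$. So the first sum in \eqref{eq:expand} equals
$$\Big(\sum_jX_{jj}^2w_j+2\sum_{i<j}X_{ij}^2w_{ij}\Big)+2\sum_{i<j}X_{ij}N_{ij}(w_j-w_i).$$
We have $X_{ij}^2\le3B_{ij}^2+\frac32R_{ij}^2$, and $w_{ij}\le(w_i+w_j)/2\le w_j$ for $i<j$. So the bracket is at most $6\beta+\frac32\mu(R^2)$. Since $NB=0$, we have $\sum_{i,j}X_{ij}N_{ij}w_j=\mu(NR)$. So the remaining term equals
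$$2\mu(NR)-2\sum_{i,j}X_{ij}N_{ij}\min\{w_i,w_j\}.$$
Finally $\mu(\tilde N)^2=(\sum_jw_j\tilde N_{jj})^2\le\sigma_v$. Therefore the right side of \eqref{eq:expand} is at most
\begin{align*}
&6\beta-\tfrac12\mu(R^2)-2\sum_{i,j}X_{ij}\tilde N_{ij}\min\{w_i,w_j\}+\tfrac12\sigma_v\\
&\qquad\le6\beta-\tfrac12\mu(R^2)+2\Big(\sqrt\beta+\sqrt{\mu(R^2)}\Big)\sqrt{\sigma_v}+\tfrac12\sigma_v\le7\beta+4\sigma_v.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{cl:overlap}
Suppose that all loads are at most $\Delta$, that $\Phi_T\le1/2$, and that $t_0:=1100T\log n$ satisfies $r\Delta t_0\le e^{-M}$. Then
$$\sum_{v}\sigma_v\le\frac{4q}M\big(\Phi_T+T\cE(\rho)\big)+n^{-190}.$$
\end{claim}
\begin{proof}
Let $\Gamma_0(y)$ be the matrix of rank one with entries $\sqrt{w_iw_j}f_i(y)f_j(y)$, and let $\Gamma_t:=P_t\Gamma_0$ entrywise. The mean of $\Gamma_0$ under $\pi$ is the diagonal matrix $\Gamma_\infty$ with entries $w_i$. The chain is irreducible by Claim~\ref{cl:equiv}. So $\Gamma_t(y)$ is positive definite for $t>0$ and tends to $\Gamma_\infty$.

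The function $\pi(\tr\Gamma_t\log\Gamma_t)$ equals $D(\mu)$ at $t=0$ and tends to $-S(\rho)$. Integrating its derivative gives
\begin{equation}\label{eq:production}
S(\rho)+D(\mu)=\int_0^\infty\sum_gc(g)\sum_{\{y,y'\}\subseteq g}\tr\big(\Gamma_t(y)-\Gamma_t(y')\big)\big(\log\Gamma_t(y)-\log\Gamma_t(y')\big)\,dt.
\end{equation}
All terms are non-negative by Theorem~\ref{thm:matrix}(iii). Let $J_v$ be the contribution to \eqref{eq:production} from times $t\le t_0$ and pairs with $N_v(y)=0$ and $N_v(y')=1$. Then $\sum_vJ_v\le q(S(\rho)+D(\mu))$.

Fix $v$, and write $N$ and $\tilde N$ as before. Let $Z$ be the symmetric matrix with entries
$$Z_{ij}:=\tilde N_{ij}\min\{w_i,w_j\}/\sqrt{w_iw_j}.$$
Then $\tr(Z\,\pi(\tilde N\Gamma_0))=\sigma_v$ and $\tr(Z^2\Gamma_\infty)\le\sigma_v$. Take an orthonormal eigenbasis $(e_s)$ of $Z$, with eigenvalues $z_s$. Put $\gamma_s:=e_s^{\mathsf T}\Gamma_\infty e_s$ and $\phi_{s,t}:=e_s^{\mathsf T}\Gamma_te_s/\gamma_s$. The $\gamma_s$ sum to one, and each $\phi_{s,t}=P_t\phi_{s,0}$ is a probability density with respect to $\pi$. The two trace relations say that $\sum_s\gamma_sz_s\pi(\tilde N\phi_{s,0})=\sigma_v$ and $\sum_s\gamma_sz_s^2\le\sigma_v$. By the Cauchy--Schwarz inequality and Claims~\ref{cl:mix} and~\ref{cl:equiv},
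\begin{equation}\label{eq:sigma}
\sigma_v\le\sum_s\gamma_s\,\pi(\tilde N\phi_{s,0})^2\le2\sum_s\gamma_sd_s^2+2n^{-200},
\end{equation}
where $d_s:=\pi(N\phi_{s,0})-\pi(N\phi_{s,t_0})\in[-1,1]$.

If $N$ is constant, then every $d_s$ is zero. Otherwise define the flows into and out of $\{N=1\}$ by
$$a_s:=\int_0^{t_0}\sum c(g)\phi_{s,t}(y)\,dt,\qquad b_s:=\int_0^{t_0}\sum c(g)\phi_{s,t}(y')\,dt,$$
where the sums are over all $g$ and $y,y'\in g$ with $N(y)=0$ and $N(y')=1$. Then $b_s-a_s=d_s$ and $0<a_s\le r\Delta t_0\le e^{-M}$. We apply Theorem~\ref{thm:matrix}(iii) in the basis $(e_s)$, and then the log-sum inequality, to get
$$J_v\ge\sum_s\gamma_s(b_s-a_s)\log(b_s/a_s)=\sum_s\gamma_sd_s\log(1+d_s/a_s).$$
If $0\le d_s\le1$, then concavity gives $d_s\log(1+d_s/a_s)\ge d_s^2\log(1+1/a_s)$. If $d_s<0$, then $d_s\log(1+d_s/a_s)\ge d_s^2/a_s$. Hence $J_v\ge M\sum_s\gamma_sd_s^2$ in all cases. Summing \eqref{eq:sigma} over $v$ and using \eqref{eq:envelope} proves the claim.
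\end{proof}

For $p\in[1/4,1/2]$, define $b=b(p)\le4$ by $pb+(1-p)\eta=1$. Given $\Lambda'\subseteq\Lambda$, let $W$ contain each label of $\Lambda'$ independently with probability $p$. Let $\xi$ equal $b$ on $W$, $\eta$ on $\Lambda'\setminus W$, and $1$ elsewhere. We write $z(W)$ and $\pi_W$ for $z(\xi)$ and $\pi_\xi$, and $\E$ for the expectation over this $W$. Note that $\E z(W)=1$.

The \emph{planted law} of $W$ is the law with density $z(W)$. It can be sampled in two steps. First choose $y$ according to $\pi$. Then put each $v\in\Lambda'$ in $W$ independently, with probability $pb\ge1-\eta$ if $v\in[y]$, and with probability $p$ otherwise. The conditional law of $y$ given $W$ is $\pi_W$.

\begin{claim}\label{cl:robust}
Consider a $(\Delta,T)$-system with $\Delta T\le K^{-3/2}$. Call $W$ \emph{good} if the reweighted system is a $(4^q\Delta,KT)$-system and $\pi_W(N_v)\le1/(4q)$ for all $v$. Then, for all $p$ and $\Lambda'$ as above, $W$ is good with planted probability at least $1-n^{-10}$.
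\end{claim}
\begin{proof}
The bound on the loads always holds. The bound on $\pi_W(N_v)$ follows from $\LS(KT)$ and Claim~\ref{cl:mix}. So it suffices to prove $\LS(KT)$.

For $v\in\Lambda'$, let $\xi_v(\tau)$ be independent geometric Brownian motions $d\xi_v=\xi_v\,d\mathcal B_v$, started at $1$ and stopped on reaching $\eta$ or $b$. The other weights stay at $1$. Each $\xi_v$ is a bounded martingale, so $\xi(\infty)$ has the law described above. Also $z(\xi(\tau))$ is a bounded martingale. We extend the planted law to trajectories by using the density $z(\xi(\infty))$.

Let $\kappa:=9q/M$, $\tau_1:=200\log n$ and $T(\tau):=201Te^{\kappa\tau}\log n$. Note that $e^{\kappa\tau_1}=K^{9/10}$. Let $\Phi$ denote $\Phi_{T(\tau)}$ for the system reweighted by $\xi(\tau)$. By Claim~\ref{cl:equiv}, $\Phi\le n^{-200}$ at time $0$. Let $\tau_0$ be the first time at which $\Phi=1/2$.

Up to time $\min\{\tau_0,\tau_1\}$, Claims~\ref{cl:second} and~\ref{cl:overlap} apply to the current system, with $4^q\Delta$ and $T(\tau)$ in place of $\Delta$ and $T$. Multiplying $\xi_v$ by $1+\e$ multiplies $z$ by $1+\e\pi_\xi(N_v)$. So $\xi_v^2\partial_v^2(z\Phi)$ is $z$ times the left side in Claim~\ref{cl:second}. We sum over the coordinates that have not stopped. Since $\Delta T(\tau)=o(1/M)$, we get
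$$\frac12\sum_v\xi_v^2\partial_v^2(z\Phi)\le\kappa z\big(\Phi+T(\tau)\cE(\rho)+n^{-180}\big).$$
By \eqref{eq:envelope}, the growth of $T(\tau)$ contributes $-\kappa zT(\tau)\cE(\rho)$ to the drift of $z\Phi$. So by It\^o's formula, $e^{-\kappa\tau}z(\Phi+n^{-180})$ is a supermartingale up to time $\min\{\tau_0,\tau_1\}$. By optional stopping, the planted probability that $\tau_0\le\tau_1$ is at most $4Kn^{-180}$.

The process $e^{\tau/8}\sqrt{\xi_v(\tau)}$ is a martingale until $\xi_v$ stops. Hence $\xi_v$ is still moving at time $\tau_1$ with probability at most $\eta^{-1/2}e^{-\tau_1/8}=n^{-20}$. The conditional expectation of $z(\xi(\infty))$ given the trajectory of $\xi_v$ is at most $4$, so the planted probability of this event is at most $4n^{-20}$.

Thus with planted probability at least $1-n^{-10}$, we have $\xi(\tau_1)=\xi(\infty)$ and $\Phi<1/2$ at time $\tau_1$. As $11T(\tau_1)\le KT$, Claim~\ref{cl:equiv} completes the proof.
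\end{proof}

\subsection{Choice of $x$}
Our walks will start at a state $x$ and must not reuse the vertices of $[x]$. We therefore make the loads of these vertices negligible.

\begin{claim}\label{cl:root}
There are a $(\Delta_1,T_1)$-system with $\Delta_1T_1\le4^qK^{-2}$ and a state $x$ such that every $v\in[x]$ has load at most $\eta\Delta_1$ at every state, and
$$\pi\{y:y\ne x,\ [y]\cap[x]=\emptyset\}\ge4/5.$$
\end{claim}
\begin{proof}
Take the system of Claim~\ref{cl:extract}, and let $(y,W)$ be planted with $p=1/4$ and $\Lambda'=\Lambda$. Then $[y]\subseteq W$ with probability $1-o(1)$.

Reveal $W$ one label at a time. If $\Lambda''$ is the set of labels revealed so far, then $W\cap\Lambda''$ has the planted law for $\Lambda''$. Whenever this set is good, the next label lies in $W$ with conditional probability at most $1/4+1/(4q)\le1/2$. By Claim~\ref{cl:robust} and a union bound, we can therefore couple $W$ with a uniformly random subset $W'\subseteq\Lambda$ so that $W\subseteq W'$ with probability $1-o(1)$. It follows that, with probability $1-o(1)$, the set $W'$ contains $[x]$ for some state $x$. By symmetry the same is true of $\Lambda\setminus W'$, and hence of $\Lambda\setminus W$.

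So we can fix a good $W$ and a state $x$ such that $[x]\cap W=\emptyset$ and $\pi_W\{y:[y]\subseteq W\}\ge9/10$. We take the reweighted system, with $\Delta_1:=4^q\Delta$ and $T_1:=KT$, and write $\pi$ for its measure. The bound on the loads in $[x]$ holds because $\xi=\eta$ on $[x]$.

It remains to show that $\pi(x)=o(1)$. Two states of a move differ exactly on its leaves, and each edge of its gadget is determined by two leaves. So $x$ and any other state $y$ lie in $O(1)$ common moves, each of weight at most $\Delta_1\pi(y)$. Applying $\LS(T_1)$ to the indicator function of $x$ gives
$$\pi(x)(1-\pi(x))\le\pi(x)\log(1/\pi(x))=O(\Delta_1T_1)(1-\pi(x)).$$
Since $\pi(x)<1$, the claim follows.
\end{proof}

\subsection{Size of $U(W)$}
Fix the system and the state $x$ of Claim~\ref{cl:root}. A \emph{forward step} along a move $g$ goes from a state $y\in g$ to the state obtained by adding $1$ on the leaves. We say that the step \emph{opens} the labels in $I(g,y)$. A walk from $x$ is \emph{simple} if it opens no label twice and opens no label of $[x]$.

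For $W\subseteq\Lambda$, let $U(W)$ be the set of states that can be reached from $x$ by a simple walk of forward steps that opens only labels in $W$. Then $x\in U(W)$, and $U(W)$ increases with $W$. Define $U^-(W)$ in the same way using \emph{backward steps}, which subtract $1$ on the leaves.

\begin{claim}\label{cl:reach}
Let $y$ have law $\pi$, and let $W$ be an independent, uniformly random subset of $\Lambda$. Then $y\in U(W\cup[y])$ with probability at least $9/10$. The same holds for $U^-$.
\end{claim}
\begin{proof}
The two statements have the same proof, so we consider $U$. Let $\Lambda'=\Lambda$ and $p\in[1/4,1/2]$. Call $z(W)\pi_W(y)=\pi(y)\prod_{v\in[y]}\xi_v$ the \emph{$W$-mass} of $y$, and let $u(W)$ be the $W$-mass of $U(W)$. For $v\in W$, let $u_v(W)$ be the $W$-mass of the set of states $y\in U(W)\setminus U(W-v)$ with $v\notin[y]$. Put
$$\psi(W):=z(W)\log\frac{z(W)}{u(W)},\qquad \Psi(p):=\E\,\psi(W),\qquad G(p):=\E\Big[\frac{z(W)}{u(W)}\sum_{v\in W}u_v(W)\Big].$$
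Note that $0\le\psi(W)\le2n^2z(W)$.

We first show that
\begin{equation}\label{eq:russo}
\Psi'(p)\le-G(p).
\end{equation}
Let $\partial_v$ denote the derivative with respect to $\xi_v$, with the set $U(W)$ held fixed. Since $b'(p)=-(b-\eta)/p$,
$$\Psi'(p)=\frac1p\,\E\sum_{v\in W}\Big(\psi(W)-\psi(W-v)-(b-\eta)\partial_v\psi(W)\Big).$$
The masses are affine in $\xi_v$, so
$$z(W-v)=z(W)-(b-\eta)\partial_vz(W),\qquad u(W-v)\le u(W)-(b-\eta)\partial_vu(W)-u_v(W).$$
The function $z\log(z/u)$ is jointly convex, and its derivative in $u$ is $-z/u$. Hence each summand above is at most $-z(W)u_v(W)/u(W)$. This proves \eqref{eq:russo}.

Next we bound $\Psi$ in terms of $G$. Call $(g,y)$ an \emph{exit} if $y\in U(W)$ and the forward step from $y$ along $g$ leaves $U(W)$. Forward steps run cyclically through the states of a move, so every move that meets both $U(W)$ and its complement has an exit. Let $W$ be good. Applying $\LS(KT_1)$ to the indicator function of $U(W)$ gives
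\begin{equation}\label{eq:exits}
\psi(W)\le r^2KT_1\,\frac{z(W)}{u(W)}\sum_{\text{exits }(g,y)}z(W)\pi_W(y)\cdot\frac{c(g)}{\pi(y)}\prod_{v\in I(g,y)}\xi_v .
\end{equation}
At any state, the moves with $I(g,y)\not\subseteq W\setminus[x]$ have total reweighted rate $O(n^2\eta\Delta_1)$, by Claim~\ref{cl:root}. So they contribute $o(z(W))$ to \eqref{eq:exits}.

For every other exit we have $y\notin U(W\setminus I(g,y))$, since otherwise a simple walk to $y$ could be extended along $g$. Removing the labels of $I(g,y)$ one at a time, we find $J\subseteq I(g,y)$ and $v\in I(g,y)\setminus J$ such that $W':=W\setminus J$ satisfies $y\in U(W')\setminus U(W'-v)$. We charge the exit to $(W',v,y)$, and note the following.
\begin{itemize}
\item The $W'$-mass of $y$ equals its $W$-mass, and $u(W')\le u(W)$.
\item We have $z(W')\ge z(W)/2$, because $W$ is good.
\item Under $\E$, the set $W'$ is at least as likely as $W$, because $p\le1/2$.
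\item Given $(W',v,y)$, the possible moves $g$ satisfy $\sum c(g)/\pi(y)\le\Delta_1$, and each allows at most $2^q$ sets $W$.
\end{itemize}
So these exits contribute $O(KT_1\Delta_1)G(p)=O(1/K)G(p)$ to the expectation of \eqref{eq:exits} over good sets. By Claim~\ref{cl:robust}, the sets that are not good contribute at most $2n^{-8}$ to $\Psi(p)$. Thus, uniformly in $p$,
$$\Psi(p)\le o(1)+O(1/K)\,G(p).$$

Together with \eqref{eq:russo}, this shows that $\Psi$ is non-increasing and that $\Psi'(p)\le-\sqrt K\,\Psi(p)$ whenever $\Psi(p)\ge1/10$. Since $\Psi(1/4)\le2n^2$, we conclude that $\Psi(1/2)\le1/10$. For the planted pair $(y,W)$ with $p=1/2$, the probability that $y\notin U(W)$ is therefore
$$\E\big(z(W)-u(W)\big)\le\Psi(1/2)\le1/10.$$
Given $y$, the set $W\setminus[y]$ is a uniformly random subset of $\Lambda\setminus[y]$. As $U$ is increasing, the claim follows.
\end{proof}

By Claims~\ref{cl:root} and~\ref{cl:reach}, there are $W\subseteq\Lambda$ and a state $y\neq x$ such that
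$$[x]\cap[y]=\emptyset,\qquad y\in U(W\cup[y])\qquad\text{and}\qquad y\in U^-\big((\Lambda\setminus W)\cup[y]\big).$$
Let $H^+$ and $H^-$ consist of the edges of the gadgets used by the two corresponding walks. Every step opens all edges of its gadget. So no edge is used twice, and $H^+\cap H^-=\emptyset$. Also $H^+\ne\emptyset$, since $y\ne x$.

A step whose gadget contains a vertex $u$ opens $u$ exactly when the current value of $u$ is $0$. Reading values as integers in $\{0,\dots,r-1\}$, we obtain the following degrees.
\begin{itemize}
\item If $u\in[x]$, then $u$ is never opened and $y(u)=0$. So $d_{H^+}(u)=r-x(u)$ and $d_{H^-}(u)=x(u)$.
\item If $u\in[y]$, then $x(u)=0$ and each walk opens $u$ exactly once. So $d_{H^+}(u)=y(u)$ and $d_{H^-}(u)=r-y(u)$.
\item Any other vertex covered by $H^+\cup H^-$ has value $0$ in both $x$ and $y$. It is met by only one of the walks, which opens it exactly once. So it is the center of one gadget or a leaf of exactly $r$ gadgets, and its degree is $r$.
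\end{itemize}
Hence $H^+\cup H^-$ is an $r$-regular subgraph of $H$. This proves Theorem~\ref{thm:main}.

\section{Concluding Remarks}

Problem~\ref{prob} remains open when $k\not\equiv1,2\pmod r$. The first such case is $k=r=3$, where Theorems~\ref{thm:JST} and~\ref{thm:main} give
$$\Omega(n^{5/4})\le f_3^{(3)}(n)\le n^{7/5+o(1)}.$$
The residue of $k$ matters only in Claim~\ref{cl:build}. In the open cases, the leaves of an edge outside $V_1$ cannot be divided equally among the $r$ values.

We have not determined the lower order factor even for $r=2$. The factor $e^{C\sqrt{\log n}}$ comes from Claim~\ref{cl:robust}, where the time scale grows at rate of order $1/M$ for a period of order $\log n$. It would be interesting to replace it by a power of $\log n$. It cannot be removed entirely, since $f_2^{(3)}(n)=\Omega(n\log n)$ by~\cite{D+}.

\end{document}
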